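\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fq}{\mathfrak q}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Invariant Forms and a Conjecture of Levine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine conjectured that summing over the choices of a root defines an isomorphism $\eta'\colon\cT\to\sD'$ from the group of labeled unitrivalent trees to the kernel of the bracketing map of the free quasi-Lie algebra over $\Z$. Conant, Schneiderman and Teichner proved this by applying discrete Morse theory to chain complexes of trees. We give a short, self-contained proof. Its ingredients are the universal property of free quasi-Lie algebras and the fact that a tree has one more vertex than it has edges.
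\end{abstract}

\maketitle

\section{Introduction}

Milnor invariants of links and Johnson homomorphisms of homology cylinders take their values in the same group, the kernel $\sD$ of the bracketing map $\Z^m\otimes\sL\to\sL$ on a free Lie algebra. The geometric constructions that realize these invariants, claspers and Whitney towers, are instead indexed by a group $\cT$ of unitrivalent trees. The two groups agree rationally. To compare them over the integers, Levine \cite{L1} introduced \emph{quasi-Lie algebras}: abelian groups with a bilinear bracket satisfying $[a,b]=-[b,a]$ and the Jacobi identity, in which $[a,a]$ need not vanish. He defined a map $\eta'$ from $\cT$ to the quasi-Lie version $\sD'$ of $\sD$, conjectured that it is an isomorphism, and settled a number of cases in \cite{L2}. The conjecture was proved by Conant, Schneiderman and Teichner:

\begin{thm}[\cite{CST1}]\label{thm:main}
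For all $n\geq0$ and any number $m$ of labels, the map $\eta'_n\colon\cT_n\to\sD'_n$ is an isomorphism.
\end{thm}

Consequences for the filtrations of the group of homology cylinders are derived in \cite{CST1}, and a recent use of the theorem can be found in \cite{FMS}. The purpose of this paper is to give an elementary proof.

Here are the definitions. A \emph{tree} is a finite unitrivalent tree with a cyclic order of the edges at each trivalent vertex and a label $\ell(v)\in\{1,\dots,m\}$ at each univalent vertex $v$. In a \emph{rooted} tree one univalent vertex, the root, is left unlabeled. Labeled vertices are called \emph{leaves}. The abelian group $\cT_n$ is generated by the unrooted trees with $n$ trivalent vertices, subject to the antisymmetry and IHX relations.

Write $\sL'=\bigoplus_{k\geq1}\sL'_k$ for the free quasi-Lie algebra on $X_1,\dots,X_m$. Rooted trees are the same thing as formal brackets in the $X_i$, and under this dictionary IHX is the Jacobi identity. So $\sL'_k$ is the group of rooted trees with $k$ leaves, modulo antisymmetry and IHX. Put
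$$\sD'_n=\operatorname{Ker}\bigl(\sL'_1\otimes\sL'_{n+1}\xrightarrow{\ [\ ,\ ]\ }\sL'_{n+2}\bigr).$$
If $v$ is a leaf of a tree $t\in\cT_n$, let $B_v(t)\in\sL'_{n+1}$ be the result of making $v$ the root. Levine's map is
$$\eta'_n(t)=\sum_{v\text{ a leaf}}X_{\ell(v)}\otimes B_v(t)\ \in\ \sL'_1\otimes\sL'_{n+1}.$$
It is well defined, since rooting a relation at a leaf gives a relation among rooted trees. Its image was determined at the outset:

\begin{thm}[Levine \cite{L1}]\label{thm:onto}
The image of $\eta'_n$ is $\sD'_n$.
\end{thm}

We recall Levine's short argument in Section~\ref{sec:onto}. The difficulty in Theorem~\ref{thm:main} is injectivity. The proof in \cite{CST1}, which is the only one we know of, identifies $\cT_n$ and $\sD'_n$ with homology groups of complexes of trees of arbitrary valence. It extends discrete Morse theory to complexes with $2$-torsion and constructs three gradient vector fields. Two of these, for coefficients in $\Z[\frac12]$ and in $\Z_2$, come from the Hall basis algorithm and are verified by long case analyses.

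We will show instead that every homomorphism $\varphi\colon\cT_n\to\Q/\Z$ factors through $\eta'_n$. Gluing two rooted trees at their roots and applying $\varphi$ defines an invariant symmetric bilinear form $\kappa=\kappa_\varphi$ on $\sL'$. Call a bilinear form $f$ a \emph{potential} for $\kappa$ if, for all $a,b,c$,
\begin{align}
f(a,b)+f(b,a)&=\kappa(a,b),\tag{E}\label{E}\\
f(a,[b,c])+f(b,[c,a])+f(c,[a,b])&=\kappa(a,[b,c]).\tag{V}\label{V}
\end{align}
In Section~\ref{sec:forms} we sum \eqref{E} over the edges of a tree and \eqref{V} over its trivalent vertices, and find that $\varphi=f\circ\eta'_n$. Injectivity is thus reduced to the following statement.

\begin{thm}\label{thm:potential}
For every homomorphism $\varphi\colon\cT_n\to\Q/\Z$, the form $\kappa_\varphi$ has a potential.
\end{thm}

The potential is built one generator at a time. Splitting off a generator $x$ from a free quasi-Lie algebra leaves a subalgebra $\fk$ which is again free (Section~\ref{sec:elim}). The obstruction to extending a potential from $\fk$ across $x$ is a central extension of $\fk$, and this extension splits because $\fk$ is free (Section~\ref{sec:potential}). No chain complexes or Hall bases are needed, and we do not use the Poincar\'e--Birkhoff--Witt theorem or Levine's description \cite{L2} of the additive structure of $\sL'$. The argument bypasses the results of \cite{CST1} on the higher homology of tree complexes, and does not reprove them.

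Several of the ideas have earlier sources. The gluing of rooted trees is studied as an invariant form in \cite{CST2}. Our sum over edges and vertices generalizes the one in \cite[Lemma 3.1]{L1}, where $f$ is the bracket. Section~\ref{sec:elim} adapts Lazard's elimination theorem, with its usual proof \cite[Ch.~II, \S2.9]{B}, to quasi-Lie algebras. Finally, for a Lie algebra $\fg$ over a field of characteristic different from $2$, a potential is a $1$-cocycle $\fg\to\fg^*$ whose symmetrization is $\kappa$. By an exact sequence of Pirashvili \cite{P} (see also \cite{C,NW}), one exists exactly when the Koszul class of $\kappa$ in $H^3(\fg)$ vanishes, as it must when $\fg$ is free (compare \cite{JP}). This fact suggested Theorem~\ref{thm:potential}, but it is not used in the proof.

\section{Trees and invariant forms}\label{sec:forms}

In this section we deduce Theorem~\ref{thm:main} from Theorems~\ref{thm:onto} and~\ref{thm:potential}.

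\begin{defn}
Let $\fg$ be a quasi-Lie algebra and $A$ an abelian group. An \emph{invariant form} is a symmetric bilinear map $\kappa\colon\fg\times\fg\to A$ with $\kappa([a,b],c)=\kappa(a,[b,c])$. A \emph{potential} for $\kappa$ is a bilinear map $f\colon\fg\times\fg\to A$ satisfying \eqref{E} and \eqref{V}. For any bilinear map $f$, we write $\delta f(a,b,c)$ for the left side of \eqref{V}.
\end{defn}

Both sides of \eqref{V} are unchanged by cyclic permutations of $a,b,c$.

For rooted trees $I$ and $J$, let $[I,J]$ be their formal bracket, and let $\langle I,J\rangle$ be the unrooted tree obtained by fusing their root edges into one edge. Then $\langle I,J\rangle=\langle J,I\rangle$. Also $\langle[I,J],K\rangle=\langle I,[J,K]\rangle$, since each side consists of the branches $I,J,K$ attached to one vertex in this cyclic order. Gluing carries relations to relations. Hence a homomorphism $\varphi\colon\cT_n\to A$, extended by zero to the groups $\cT_k$ with $k\neq n$, defines an invariant form on $\sL'$:
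$$\kappa_\varphi(I,J)=\varphi\langle I,J\rangle.$$
It vanishes on $\sL'_p\times\sL'_q$ unless $p+q=n+2$.

\begin{lem}\label{lem:count}
If $f$ is a potential for $\kappa_\varphi$, then $\varphi=f\circ\eta'_n$, where $f$ is regarded as a homomorphism $\sL'_1\otimes\sL'_{n+1}\to A$.
\end{lem}

\begin{proof}
Let $t\in\cT_n$ be a tree. Given an edge $e$ and an endpoint $v$ of $e$, cut $e$ to write $t=\langle I,J\rangle$ with $v$ in $J$, and give the pair $(v,e)$ the weight $f(I,J)$.

By \eqref{E}, the two weights on each edge add up to $\varphi(t)$. By \eqref{V}, the three weights at each trivalent vertex also add up to $\varphi(t)$. The single weight at a leaf $v$ is
$$f(B_v(t),X_{\ell(v)})=\varphi(t)-f(X_{\ell(v)},B_v(t)).$$
Adding all the weights, first by edges and then by vertices, gives
$$\#\{\text{edges}\}\cdot\varphi(t)=\#\{\text{vertices}\}\cdot\varphi(t)-f(\eta'_n(t)).$$
Since $t$ has one more vertex than it has edges, $f(\eta'_n(t))=\varphi(t)$.
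\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\eta'_n(z)=0$. By Theorem~\ref{thm:potential} and Lemma~\ref{lem:count}, every homomorphism $\cT_n\to\Q/\Z$ kills $z$. Such homomorphisms separate the elements of an abelian group, so $z=0$. Thus $\eta'_n$ is injective, and its image is $\sD'_n$ by Theorem~\ref{thm:onto}.
\end{proof}

\section{Lazard elimination for quasi-Lie algebras}\label{sec:elim}

For any antisymmetric bracket and any bilinear map $f$, two of the three terms of $\delta f(u,x,x)$ cancel, leaving
\begin{equation}\label{eq:square}
\delta f(u,x,x)=f(u,[x,x]).
\end{equation}
Taking $f$ to be the bracket, we see that in a quasi-Lie algebra $[x,x]$ is central. Also $2[x,x]=0$. This central element is the only difference between the next lemma and its classical version.

\begin{lem}\label{lem:elim}
Let $\fg$ be the free quasi-Lie algebra on a set $S$. Choose $x\in S$, and put $s=[x,x]$ and $D=[x,-]$. Then the elements $D^jy$, for $y\in S\setminus\{x\}$ and $j\geq0$, freely generate a subalgebra $\fk$ with $D\fk\subset\fk$, and as an abelian group
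$$\fg=\Z x\oplus\Z_2s\oplus\fk.$$
\end{lem}

We will twice need to check a trilinear, cyclically symmetric identity on such a direct sum. It suffices to do so on triples of the four types
\begin{equation}\label{eq:types}
(a,b,c),\qquad(x,a,b),\qquad(u,x,x),\qquad(s,u,w),
\end{equation}
where $a,b,c\in\fk$ and $u,w$ are arbitrary, since every triple from $\{x,s\}\cup\fk$ can be rotated into one of these.

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
We construct an algebra of the stated form and show that it is free on $S$. Let $\fk$ be the free quasi-Lie algebra on symbols $y_j$, for $y\in S\setminus\{x\}$ and $j\geq0$. It has a derivation $D$ with $Dy_j=y_{j+1}$, because the Leibniz rule takes each antisymmetry or Jacobi relator to a sum of such relators. Define an antisymmetric bracket on $\fe=\Z x\oplus\Z_2s\oplus\fk$ by keeping the bracket of $\fk$, making $s$ central, and setting
$$[x,x]=s,\qquad[x,a]=-[a,x]=Da\quad(a\in\fk).$$
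The Jacobi identity holds on the first type in \eqref{eq:types} because it holds in $\fk$, on the second because $D$ is a derivation, and on the last two by \eqref{eq:square} and the centrality of $s$. So $\fe$ is a quasi-Lie algebra. It is generated by $x$ and the $y_0$.

Now choose elements $\bar x$ and $\bar y$, for $y\in S\setminus\{x\}$, in any quasi-Lie algebra $\fq$, and put $\bar D=[\bar x,-]$. Let $\psi\colon\fk\to\fq$ be the homomorphism with $\psi(y_j)=\bar D^j\bar y$. The equation $\psi D=\bar D\psi$ holds on generators, and hence on $\fk$, since $D$ and $\bar D$ are derivations. As $[\bar x,\bar x]$ is central and killed by $2$, the assignments $x\mapsto\bar x$ and $s\mapsto[\bar x,\bar x]$ extend $\psi$ to a homomorphism $\fe\to\fq$. Thus $\fe$ is free on $x$ and the $y_0$, and identifying $y_0$ with $y$ identifies $\fe$ with $\fg$.
\end{proof}

\section{Proof of Theorem~\ref{thm:potential}}\label{sec:potential}

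Write $\kappa=\kappa_\varphi$. We show that $\kappa$ has a potential on every subalgebra $\fg\subset\sL'$ that is freely generated by a set $S$ of homogeneous elements. The case $\fg=\sL'$ is the theorem. The proof is by induction on the rank $r(\fg)$ of the finitely generated abelian group $\fg\cap(\sL'_1\oplus\dots\oplus\sL'_{n+1})$.

If every element of $S$ has degree greater than $n+1$, then $\kappa$ vanishes on $\fg$ and we take $f=0$. Otherwise choose $x\in S$ of degree at most $n+1$, and write $\fg=\Z x\oplus\Z_2s\oplus\fk$ and $D=[x,-]$ as in Lemma~\ref{lem:elim}. The free generators of $\fk$ are homogeneous, and $r(\fk)<r(\fg)$ because the summand $\Z x$ has been removed. By induction, $\kappa$ has a potential $f$ on $\fk$. The next lemma supplies the values $f(x,-)$ needed to extend it.

\begin{lem}\label{lem:mu}
There is an additive map $\mu\colon\fk\to\Q/\Z$ such that, for all $a,b\in\fk$,
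$$\mu([a,b])=f(Da,b)+f(a,Db).$$
\end{lem}

\begin{proof}
Call the right side $h(a,b)$. By \eqref{E} and the invariance of $\kappa$,
$$h(a,b)+h(b,a)=\kappa(Da,b)+\kappa(a,Db)=0.$$
By the Leibniz rule, \eqref{V} and the invariance of $\kappa$,
\begin{align*}
\delta h(a,b,c)&=\delta f(Da,b,c)+\delta f(a,Db,c)+\delta f(a,b,Dc)\\
&=\kappa(Da,[b,c])+\kappa(a,D[b,c])=0.
\end{align*}
These two identities say that the bracket $[(a,p),(b,q)]=([a,b],h(a,b))$ makes $\fk\oplus\Q/\Z$ a quasi-Lie algebra. Since $\fk$ is free, the projection onto $\fk$ is split by a homomorphism of quasi-Lie algebras $a\mapsto(a,\mu(a))$. That this map preserves brackets means that $\mu([a,b])=h(a,b)$.
\end{proof}

Choose $\varepsilon\in\Q/\Z$ with $2\varepsilon=\kappa(x,x)$. Extend $f$ bilinearly to $\fg$ by the following table, in which $a,b\in\fk$ and the row gives the first argument:
$$
\begin{array}{c|ccc}
f&x&s&b\\
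\hline
x&\varepsilon&\kappa(x,s)&\mu(b)\\
s&0&0&0\\
a&\kappa(a,x)-\mu(a)&\kappa(a,s)&f(a,b)
\end{array}
$$
This is well defined, since the entries involving $s$ are killed by $2$. Because $s$ is central,
\begin{equation}\label{eq:s}
\kappa(s,[u,w])=\kappa([s,u],w)=0\qquad(u,w\in\fg).
\end{equation}
In particular $\kappa(s,s)=0$. The table now shows that \eqref{E} holds on $\fg$, and that $f(u,s)=\kappa(u,s)$ for all $u\in\fg$.

It remains to check \eqref{V} on the triples \eqref{eq:types}. On the first type it holds by induction. On the second, Lemma~\ref{lem:mu} and \eqref{E} give
\begin{align*}
\delta f(x,a,b)&=\mu([a,b])-f(a,Db)+f(b,Da)\\
&=f(Da,b)+f(b,Da)=\kappa([x,a],b)=\kappa(x,[a,b]).
\end{align*}
On the last two, \eqref{eq:square} and \eqref{eq:s} give
$$\delta f(u,x,x)=f(u,s)=\kappa(u,[x,x]),\qquad\delta f(s,u,w)=f(s,[u,w])=0=\kappa(s,[u,w]).$$
So $f$ is a potential on $\fg$. This finishes the induction and proves Theorem~\ref{thm:potential}.\qed

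\section{Proof of Theorem~\ref{thm:onto}}\label{sec:onto}

The argument of this section is Levine's \cite[Lemma 3.1 and Theorem 1]{L1}, and is included to keep the paper self-contained.

The bracket $\sL'\times\sL'\to\sL'$ is a potential for the zero form. So Lemma~\ref{lem:count}, with $A=\sL'$ and $\varphi=0$, shows that $\im\eta'_n\subset\sD'_n$.

For the reverse inclusion, let $C=(\sL'_1\otimes\sL'_{n+1})/\im\eta'_n$. A rooted tree with $n+2$ leaves is uniquely a formal bracket $[I,J]$. Let $\tau[I,J]\in C$ be the sum of those terms of $\eta'_n\langle I,J\rangle$ that come from leaves of $I$. In $C$ we have
\begin{align*}
\tau[I,J]+\tau[J,I]&=\eta'_n\langle I,J\rangle=0,\\
\tau[I,[J,K]]+\tau[J,[K,I]]+\tau[K,[I,J]]&=\eta'_n\langle I,[J,K]\rangle=0.
\end{align*}
So $\tau$ respects the antisymmetry and Jacobi relations at the outermost bracket. It respects a relation inside $J$ term by term, and therefore, by the first equation, also a relation inside $I$. Hence $\tau$ defines a homomorphism $\sL'_{n+2}\to C$. Since $\tau[X_i,J]$ is the class of $X_i\otimes J$, the bracketing map followed by $\tau$ is the projection $\sL'_1\otimes\sL'_{n+1}\to C$. This projection therefore kills $\sD'_n$, which means that $\sD'_n\subset\im\eta'_n$.\qed

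\end{document}
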